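\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}

\title[Perfect matchings in random regular graphs]{Gaussian Fluctuations of the Number of Perfect Matchings in Random Regular Graphs of Growing Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number $Y$ of perfect matchings in the uniform random $d$-regular graph on an even number $n$ of vertices. Our main result is that $Y$ is asymptotically normal whenever $\min(d,n-d)\to\infty$. This proves a conjecture of Gao (2023), who treated the range $d=O(n^{1/7}/\log^2n)$, and answers a question of Sah and Sawhney (2023). When $d$ is at least a fixed power of $n$, we show that $Y$ is close in $L^2$ to an affine function of the number of triangles, and we determine its variance. The proof uses Hoeffding decompositions and contractions in the manner of D\"obler, Kasprzak and Peccati (2022). Its main new tool is a deterministic expansion, to any polynomial accuracy, of the hafnian of a symmetric stochastic matrix with polynomially small non-trivial eigenvalues. As an application, we find the asymptotic total variation distance between a random regular graph and one with a planted perfect matching.
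\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $G$ be chosen uniformly among the simple $d$-regular graphs on $[n]=\{1,\dots,n\}$, where $n$ is even and $d=d(n)$, and let $Y$ be its number of {\bf perfect matchings}. Our goal is to prove that
\begin{equation}\label{e:clt}
\frac{Y-\E Y}{\sqrt{\Var Y}}\Longrightarrow N(0,1)
\end{equation}
whenever $\min(d,n-d)\to\infty$. This was conjectured by Gao \cite{GaoPM}, who established it for $d=O(n^{1/7}/\log^2n)$. For dense graphs the question was raised again by Sah and Sawhney \cite[Section 1.1]{SS}.

For every degree that is at least a fixed power of $n$, the fluctuations have the same form. If $T$ is the number of triangles of $G$ and $p=d/(n-1)$, then
\begin{equation}\label{e:informal}
\frac{Y}{\E Y}\approx1-\frac{T-\E T}{d^3},\qquad \frac{\Var Y}{(\E Y)^2}\sim\frac{(1-p)^3}{6d^3}.
\end{equation}
The relative standard deviation is thus of order $n^{-3/2}$ when $d\sim n/2$, and it can be nearly as small as $n^{-3}$. A formula for $Y$ with relative error $o(1)$ is therefore far too coarse to give \eqref{e:clt}.

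Our starting point is the approach of D\"obler, Kasprzak and Peccati \cite{DKP} to $U$-statistics with size-dependent kernels. They split a statistic into its degenerate Hoeffding components and multiply these by means of {\bf contractions}. A component of high order may then dominate and still be Gaussian, because only complete contractions survive in the limit. We regard $Y$ as a $U$-statistic of the edge indicators. Regularity annihilates its first component and makes the second one constant, and the third one produces the triangles in \eqref{e:informal}.

The theorems of \cite{DKP} do not apply here, for two reasons. First, the edges are dependent; we replace independence by an exact switching identity. Second, and more seriously, the order of the statistic is $n/2$, and for $d=o(n)$ its Hoeffding decomposition cannot be cut off after boundedly many terms. We prove that the \emph{logarithm} of the decomposition can be cut off in this way, for every sufficiently good expander (Theorem \ref{t:haf}).

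Several earlier works are close to ours. Janson \cite{J94} found the limit laws of the number of perfect matchings in sufficiently dense graphs $G(n,p)$ and $G(n,m)$ by orthogonal projection. For fixed $d$, the first two moments of $Y$ were computed by Bollob\'as and McKay \cite{BM}, and its non-Gaussian limit by Janson \cite{J95}; Adler and Haber \cite{AH} recently treated $k$-factors for fixed $d$. The idea of regressing $Y$ on $T$ is due to Gao \cite{GaoPM}. Her proof evaluates $\E Y^2$ by asymptotic enumeration, whose accuracy limits the range of $d$; we use no enumeration formula. The triangle count was shown to be asymptotically normal for $d\to\infty$, $d=O(\sqrt n)$ in \cite{GaoT}, and for $\min(d,n-d)\ge n/\log n$ in \cite{SS}. We need this in the remaining ranges as well, and prove it along the way. The predecessors of Theorem \ref{t:haf} are discussed in Remark \ref{r:haf}.

Gao's conjecture has a counterpart for $k$-factors (see \cite{GaoPM,AH}). Our results cover $k=1$ and, by taking complements within $G$, also $k=d-1$. We do not treat the other values of $k$.

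\subsection{Notation and a switching bound}

Limits are taken as $n\to\infty$ through even integers, and $n$ is always assumed large. We suppose that $1\le d\le n-2$ and set
\[
p=\frac d{n-1},\qquad q=1-p,\qquad \nu=npq,\qquad \eps=\sqrt{q/d}.
\]
We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$. The constant $C$ may depend on quantities declared to be fixed, but not on $n$, $d$, or the matrices considered. Thus $\nu$ has the order of $\min(d,n-d)$, and
\begin{equation}\label{e:par}
\nu\ge1/2,\qquad 1/d\lesssim\eps,\qquad \eps\ge1/n.
\end{equation}
A sequence is {\bf negligible} if it is $O(n^{-\beta})$ for every fixed $\beta$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_r$ for the $L^r$ norm of a random variable, and $J$ for the all-ones matrix. Graphs are identified with their edge sets.

The following bound is standard and goes back to McKay \cite{McK}. We include its short proof.

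\begin{lemma}\label{l:sw}
Let $F$ be a set of at most $dn/8$ pairs with $\P(F\subseteq G)>0$, and let $ab\notin F$. Then $\P(ab\in G\mid F\subseteq G)\le20p$.
\end{lemma}

\begin{proof}
We may assume that $d\le n/20$. Take a $d$-regular graph containing $F$ and $ab$. Consider its oriented edges $(x,y)$ outside $F$ such that $x$ is neither $a$ nor a neighbour of $a$, and $y$ is neither $b$ nor a neighbour of $b$. There are at least $dn-2|F|-2d(d+1)\ge dn/2$ of them. Replacing $ab,xy$ by $ax,by$ gives a $d$-regular graph containing $F$, and each graph is obtained in at most $d^2$ ways. The conditional probability is therefore at most $2d/n$.
\end{proof}

\subsection{Plan}
Section \ref{s:setup} introduces hafnians, their Hoeffding decomposition, and contractions. The main results are stated in Section \ref{s:main}, and two consequences are drawn in Section \ref{s:app}. The technical estimates and the proofs of the main results occupy Section \ref{s:proofs}.

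\section{General setup}\label{s:setup}

\subsection{Hafnians and their Hoeffding decomposition}

A {\bf weight matrix} is a symmetric $n\times n$ matrix $W$ with nonnegative entries, zero diagonal and all row sums equal to one. Its {\bf hafnian} is $\haf W=\sum_M\prod_{e\in M}W_e$, where $M$ runs over the perfect matchings of the complete graph on $[n]$. Put $W_0=(J-I)/(n-1)$, and call $B=W-W_0$ the {\bf kernel} of $W$. It has zero diagonal, and
\begin{equation}\label{e:B}
\sum_vB_{uv}=0,\qquad\sum_v|B_{uv}|\le2,\qquad|B_{uv}|\le1.
\end{equation}
Let $m_k$ be the sum of $\prod_{e\in N}B_e$ over all matchings $N$ with $k$ edges. Each such $N$ lies in $(n-2k-1)!!$ perfect matchings, so
\begin{equation}\label{e:hoeff}
\frac{\haf(W_0+tB)}{\haf W_0}=\sum_{k=0}^{n/2}a_km_kt^k,\qquad a_k=\prod_{i=0}^{k-1}\Bigl(1-\frac{2i}{n-1}\Bigr)^{-1}.
\end{equation}

For the graph $G$, with adjacency matrix $A$, we take $W=A/d$. Then $Y=d^{n/2}\haf W$ and
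\begin{equation}\label{e:chi}
B_e=\frac{A_e-p}{d}=\frac{\eps}{\sqrt{n-1}}\,\chi_e,\qquad\text{where}\quad\chi_e=\frac{A_e-p}{\sqrt{pq}}.
\end{equation}
If the edges were independent, $m_k$ would be a degenerate $U$-statistic of order $k$, and \eqref{e:hoeff} at $t=1$ would be the {\bf Hoeffding decomposition} of a multiple of $Y$. The matrix $dB$ kills constant vectors and agrees with $A+pI$ on their orthogonal complement. Hence
\begin{equation}\label{e:tri}
d^3\tr B^3=6T+3pnd+np^3-(d+p)^3.
\end{equation}

\subsection{Contractions}

All multigraphs are loopless. For a multigraph $H$, let $v(H)$ be its number of vertices, $|H|$ its number of edges counted with multiplicity, and $e(H)$ its number of distinct edges. The {\bf contraction} of $B$ along $H$ is
\[
\hom(H,B)=\sum_{\varphi:V(H)\to[n]}\ \prod_{xy\in H}B_{\varphi(x)\varphi(y)},
\]
where edges are repeated according to their multiplicity. We write $\inj(H,B)$ for the same sum over injective maps. M\"obius inversion gives
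\begin{equation}\label{e:mob}
\inj(H,B)=\sum_\pi\Bigl(\prod_{S\in\pi}(-1)^{|S|-1}(|S|-1)!\Bigr)\hom(H/\pi,B).
\end{equation}
Here $\pi$ runs over the partitions of $V(H)$ into independent sets, and the quotient $H/\pi$ retains multiple edges.

By \eqref{e:B}, $\hom(H,B)=0$ if $H$ has a vertex of degree one. Suppose that $H$ is connected and $|H|\ge v(H)$. Summing along a spanning tree, and bounding the other edges by the largest entry, we get for all $z\in V(H)$ and $w\in[n]$
\begin{equation}\label{e:root}
\sum_{\varphi:\,\varphi(z)=w}\ \prod_{xy\in H}|B_{\varphi(x)\varphi(y)}|\le2^{v(H)}\max_e|B_e|.
\end{equation}

Define $\ell_1,\ell_2,\dots$ by the formal identity $\log\sum_km_kt^k=\sum_{j\ge1}\ell_jt^j$.

\begin{lemma}\label{l:ell}
Each $\ell_j$ is a linear combination, with coefficients independent of $n$ and $B$, of contractions along connected multigraphs with $j$ edges. For fixed $j$ one has $|\ell_j|\lesssim n\max_e|B_e|$. Moreover,
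\[
\ell_1=0,\qquad\ell_2=\frac14\tr B^2,\qquad\ell_3=-\frac16\tr B^3+\frac13\sum_{u,v}B_{uv}^3.
\]
\end{lemma}

\begin{proof}
The first assertion is the Mayer expansion. Write
\[
m_k=\frac1{k!}\sum_{e_1,\dots,e_k}\ \prod_iB_{e_i}\prod_{i<i'}\bigl(1-\mathbf 1_{\{e_i\cap e_{i'}\ne\emptyset\}}\bigr),
\]
and expand the last product as a sum over graphs on $[k]$. By the exponential formula, $\ell_k$ is the same sum restricted to connected graphs. In each non-zero term, $e_1,\dots,e_k$ then form a connected multigraph, and the coefficient depends only on their intersection pattern. Now apply \eqref{e:mob}. Only multigraphs of minimum degree at least two contribute, so \eqref{e:root} gives the bound.

Since $m_1=0$, we have $\ell_1=0$, $\ell_2=m_2$ and $\ell_3=m_3$. Also $2^kk!\,m_k=\inj(H,B)$ when $H$ consists of $k$ disjoint edges. For $k=2$, the only contributions to \eqref{e:mob} are two double edges with coefficient $1$. For $k=3$, they are eight triangles with coefficient $-1$ and four triple edges with coefficient $4$.
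\end{proof}

\section{Weak convergence of the number of perfect matchings}\label{s:main}

\subsection{Main results}

\begin{theorem}[\bf Asymptotic normality]\label{t:main}
If $n$ is even and $\min(d,n-d)\to\infty$, then \eqref{e:clt} holds.
\end{theorem}

For small degrees this is the following known result, which we use without proof.

\begin{theorem}[Gao \cite{GaoPM}]\label{t:gao}
If $n$ is even, $d\to\infty$ and $d=O(n^{1/7}/\log^2n)$, then \eqref{e:clt} holds.
\end{theorem}

All other degrees are covered by the next statement, whose proof does not depend on Theorem \ref{t:gao}.

\begin{theorem}[\bf Reduction to triangles]\label{t:lin}
Fix $\gamma\in(0,1)$. Uniformly for $n^\gamma\le d\le n-2$,
\begin{equation}\label{e:lin}
\Bigl\|\frac Y{\E Y}-1+\frac{T-\E T}{d^3}\Bigr\|_2\lesssim\Bigl(\frac qd\Bigr)^2.
\end{equation}
If also $n-d\to\infty$, then \eqref{e:clt} holds, the correlation of $Y$ and $T$ tends to $-1$, and
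\[
\Var Y\sim\frac{q^3}{6d^3}\,(\E Y)^2.
\]
\end{theorem}

\subsection{An expansion for hafnians}

For positive integers $j_1,\dots,j_r$ and $S\subseteq[r]$, write $j(S)=\sum_{i\in S}j_i$. Define the formal cumulants of the sequence $(a_k)$ by
\[
\kappa(j_1,\dots,j_r)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}a_{j(S)},
\]
where $\pi$ runs over the partitions of $[r]$. Set
\[
\Phi_K(z_2,\dots,z_K)=\sum_{r\ge1}\frac1{r!}\sum_{\substack{j_1,\dots,j_r\ge2\\ j_1+\dots+j_r\le K}}\kappa(j_1,\dots,j_r)\,z_{j_1}\cdots z_{j_r}.
\]
This polynomial depends only on $n$ and $K$.

\begin{theorem}[\bf Expansion of the hafnian]\label{t:haf}
Fix $\gamma\in(0,1)$ and $\beta>0$. There is an integer $K=K(\gamma,\beta)\ge3$ such that, for large even $n$, every weight matrix $W$ with $\|B\|\le n^{-\gamma}$ satisfies $\haf W>0$ and
\[
\log\frac{\haf W}{\haf W_0}=\Phi_K(\ell_2,\dots,\ell_K)+O(n^{-\beta}).
\]
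Moreover, for fixed indices,
\begin{equation}\label{e:kappa}
\kappa(j)=1+O(1/n),\qquad\kappa(j_1,\dots,j_r)=O(n^{1-r}).
\end{equation}
\end{theorem}

\begin{remark}\label{r:haf}
(i) Approximating $\log\haf$ by a Taylor polynomial at a constant matrix is Barvinok's method \cite{Bar}, which rests on the absence of complex zeros. McCullagh \cite{McC} gave a determinantal approximation for permanents of doubly stochastic matrices with moderate entries, and Godsil's integral formula \cite{God} is suited to complements of sparse graphs. Theorem \ref{t:haf} allows all but a polynomially small fraction of the entries to vanish, and its proof stays on the real line.

(ii) Short alternating paths were used by Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO} to compare the numbers of perfect and near-perfect matchings of expanders. We turn such a comparison into an identity that can be iterated, gaining a power of $n$ at each step. Iterative refinement of switching estimates also appears in \cite{LW,GaoT}.
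\end{remark}

\section{Applications}\label{s:app}

\subsection{Planting a perfect matching}

Choose uniformly a pair consisting of a $(d-1)$-regular graph and a perfect matching on $[n]$ with no common edge, and let $G^+$ be their union. The distance between the laws of $G^+$ and $G$ matters when random regular graphs of consecutive degrees are coupled, as in \cite{GaoPM}.

\begin{corollary}
Fix $\gamma\in(0,1)$. If $d\ge n^\gamma$ and $n-d\to\infty$, then
\[
d_{\rm TV}(G^+,G)\sim\frac1{\sqrt{12\pi}}\Bigl(\frac qd\Bigr)^{3/2}.
\]
\end{corollary}

\begin{proof}
The law of $G^+$ has density $Y/\E Y$ with respect to that of $G$, so the distance equals $\frac12\E|Y/\E Y-1|$. The left side of \eqref{e:clt} is bounded in $L^2$, and hence its first absolute moment tends to $\sqrt{2/\pi}$. Now insert the variance from Theorem \ref{t:lin}.
\end{proof}

\subsection{Complements of bounded degree}

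For fixed $d\ge3$ the limit of $Y/\E Y$ is not Gaussian \cite{J95}. The estimate \eqref{e:lin} shows that the condition $n-d\to\infty$ cannot be dropped either.

\begin{corollary}
Fix $k\ge3$ and let $d=n-1-k$. Then $n^3(Y/\E Y-1)\Longrightarrow N-\E N$, where $N$ is Poisson with mean $(k-1)^3/6$.
\end{corollary}

\begin{proof}
Let $T'$ count the triangles of the complement of $G$, which is a uniform $k$-regular graph. Complementation changes the sign of $dB$, so $T+T'$ is deterministic by \eqref{e:tri}. By the theorem of Bollob\'as and Wormald \cite{Bol,Wor}, $T'\Longrightarrow N$ and $\E T'\to\E N$. Finally, $d\sim n$ and the right side of \eqref{e:lin} is $O(n^{-4})$.
\end{proof}

\section{Technical results and proofs}\label{s:proofs}

\subsection{Alternating paths and the proof of Theorem \ref{t:haf}}

Let $W$ be as in Theorem \ref{t:haf}. Put $\delta=4n^{-\gamma}$, $\Pi=J/n$ and $W_t=W_0+tB$. For $0\le t<1$, the matrix $W_t$ is a weight matrix with positive off-diagonal entries. Since $\|W_0-\Pi\|=1/(n-1)$,
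\begin{equation}\label{e:delta}
\|W_t-\Pi\|\le\delta,\qquad\max_{u,v}W_t(u,v)\le\delta.
\end{equation}
For $U\subseteq[n]$ of even size, let $Z(U)=Z_t(U)>0$ be the hafnian of $W_t$ restricted to $[n]\setminus U$, and put $f(U)=Z(U)/Z(\emptyset)$. We abbreviate $U\cup\{u\}$ to $U+u$. All estimates below are uniform in $t\in[0,1)$. Expanding at a vertex $u\notin U$ gives
\begin{equation}\label{e:rec}
f(U)=\sum_{v\notin U+u}W_t(u,v)\,f(U+u+v).
\end{equation}

\begin{lemma}[\bf Moving an unmatched vertex]\label{l:hole}
Fix integers $k$ and $L>3/\gamma$. Let $U$ have odd size at most $k$. For distinct $u,v\notin U$ there are polynomials $c_{vu}(U')$ in $t$, indexed by the sets $U'$ of even size at most $k+2L+1$, with the following properties. They have degree at most $2L$ and are nonnegative on $[0,1]$. The sums $\Delta_{vu}=\sum_{U'}c_{vu}(U')f(U')$ satisfy
\begin{align}
n\Delta_{vu}&\lesssim\delta f(U+v),\label{e:dirty}\\
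f(U+v)-f(U+u)&=n\Delta_{vu}-n\Delta_{uv}+O(n\delta^L)\bigl(f(U+u)+f(U+v)\bigr).\label{e:move}
\end{align}
\end{lemma}

\begin{proof}
Choose a perfect matching $M$ of $[n]\setminus(U+v)$ with probability proportional to $\prod_{e\in M}W_t(e)$. Regard $M$ as an involution of $[n]$ that fixes each point of $U+v$, and also as a permutation matrix. Given $M$, run the Markov chain $X_0=v,X_1,\dots,X_L$ with transition matrix $P=MW_t$, that is, $P(x,y)=W_t(Mx,y)$.

The matrix $P$ is doubly stochastic, and its entries are at most $\delta$. The same holds for any product of doubly stochastic matrices having $P$ as a factor. For $m\ge1$ we have $P^m=\Pi+(M(W_t-\Pi))^m$, so
\begin{equation}\label{e:mix}
|P^m(x,y)-1/n|\le\delta^m.
\end{equation}
In particular, $P^m(x,y)\le2/n$ when $m\ge L/3$.

Call the walk \emph{clean} if $X_j\notin U\cup\{X_i,MX_i:i<j\}$ for $1\le j\le L$. This says exactly that $v,X_1,MX_1,\dots,X_L,MX_L$ are distinct vertices outside $U$. Therefore
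\begin{equation}\label{e:sym}
f(U+v)\,\P(\text{clean},\,MX_L=u)=\sum f\bigl(U\cup\{x_0,\dots,x_{2L}\}\bigr)\prod_{i=1}^{2L}W_t(x_{i-1},x_i),
\end{equation}
where the sum is over the self-avoiding paths $x_0=v,\dots,x_{2L}=u$ outside $U$. The right side is symmetric in $u$ and $v$. Define
\[
\Delta_{vu}=f(U+v)\,\P(\text{not clean},\,MX_L=u).
\]
By \eqref{e:mix}, the left side of \eqref{e:sym} equals $f(U+v)(1/n+O(\delta^L))-\Delta_{vu}$. This proves \eqref{e:move}.

To see that $\Delta_{vu}$ has the stated form, sum over the values $(y_j,z_j)$ of $(X_j,MX_j)$, with $z_0=v$ and $z_L=u$. Cleanness is a property of these values. The event that $My_j=z_j$ for all $j$ is either impossible, or says that $M$ contains a certain matching $N$ with at most $L$ edges. In the latter case the contribution to $\Delta_{vu}$ is
\[
f\bigl((U+v)\cup V(N)\bigr)\prod_{j=1}^LW_t(z_{j-1},y_j)\prod_{e\in N}W_t(e),
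\]
as required.

It remains to prove \eqref{e:dirty}. Condition on $M$ and put $y=Mu$, so that $y\notin U+v$. If $X_L=y$ and the walk is not clean, one of the following two events occurs.

(a) $X_j\in U$ for some $1\le j<L$. Given $j$, the probability of this together with $X_L=y$ is
\[
\sum_{x\in U}P^j(v,x)P^{L-j}(x,y)\le2k\delta/n.
\]

(b) $X_j=QX_i$ for some $0\le i<j\le L$ and $Q\in\{I,M\}$. Given $i,j,Q$, the probability of this together with $X_L=y$ is
\[
\sum_xP^i(v,x)\,P^{j-i}(x,Qx)\,P^{L-j}(Qx,y).
\]
If $i\ge L/3$ or $L-j\ge L/3$, bound the corresponding factor by $2/n$ and the middle factor by $\delta$; the remaining factor sums to one. Otherwise the middle factor is at most $2/n$, and the other two sum to $(P^iQP^{L-j})(v,y)$. This entry is at most $\delta$ unless $(i,j)=(0,L)$. In that case it vanishes, because $Qv=v\ne y$. So the probability is always at most $2\delta/n$.

A union bound now gives \eqref{e:dirty}.
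\end{proof}

\begin{lemma}[\bf Polynomial approximation]\label{l:poly}
Fix $k$ and $s\ge1$. For every $U$ of even size at most $k$, one has $f(U)=1+O(\delta)$. Moreover, on $[0,1)$ the function $t\mapsto f(U)$ differs by $O(\delta^s)$ from a polynomial whose degree is bounded in terms of $k,s,\gamma$.
\end{lemma}

\begin{proof}
For $L>3/\gamma$ we have $n\delta^L\le\delta$, so Lemma \ref{l:hole} gives $f(U+v)=(1+O(\delta))f(U+u)$ for odd $|U|$. Exchanging one vertex at a time, we see that the values of $f$ on sets of the same bounded size agree up to a factor $1+O(\delta)$. The weights in \eqref{e:rec} sum to $1-O(\delta)$, and $f(\emptyset)=1$. The first assertion follows by induction on $|U|$.

This holds for every fixed $k$. Since the coefficients in Lemma \ref{l:hole} are nonnegative, \eqref{e:dirty} now yields
\begin{equation}\label{e:mass}
n\sum_{U'}c_{vu}(U')\lesssim\delta.
\end{equation}

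Say that a family of functions is \emph{of class $s$} if its members are uniformly within $O(\delta^s)$ of polynomials of bounded degree. We show by induction on $s$ that, for every fixed $k$, the functions $f(U)$ with $|U|\le k$ are of class $s$. The case $s=1$ has just been proved.

Assume the claim for $s$, and fix $L>3/\gamma$ so large that $n\delta^L\le\delta^{s+1}$. Replace each $f(U')$ in $n\Delta_{vu}$ by its approximating polynomial. By \eqref{e:mass}, the error is $O(\delta^{s+1})$. Hence \eqref{e:move} shows that the differences $f(U_1)-f(U_2)$, for $|U_1|=|U_2|$ bounded, are of class $s+1$.

Next, let $|U|$ be even, $|U^+|=|U|+2$ and $u\notin U$. We can rewrite \eqref{e:rec} as
\[
f(U^+)-f(U)=\sum_{v\in U}W_t(u,v)f(U^+)+\sum_{v\notin U+u}W_t(u,v)\bigl(f(U^+)-f(U+u+v)\bigr).
\]
The first sum is of class $s+1$, because its weights have total $O(\delta)$ and $f(U^+)$ is of class $s$. The second is of class $s+1$, because its weights have total at most one. Starting from $f(\emptyset)=1$, we obtain the claim for $s+1$.
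\end{proof}

\begin{proof}[Proof of Theorem \ref{t:haf}]
\emph{Step 1: approximation by some polynomial.} Let $g(t)=\log(Z_t(\emptyset)/Z_0(\emptyset))$. We have
\[
\frac{\partial_t^kZ_t(\emptyset)}{Z_t(\emptyset)}=k!\sum_Nf(V(N))\prod_{e\in N}B_e,
\]
where $N$ runs over the matchings with $k$ edges. Since $\sum_e|B_e|\le n$, Lemma \ref{l:poly} bounds this by $O(n^k)$. Consequently $|g^{(k)}|\lesssim n^k$ on $[0,1)$ for each fixed $k$.

The case $k=1$ and Lemma \ref{l:poly} also show that $g'$, and hence $g$, is within $O(n\delta^s)$ of a polynomial of bounded degree, for every fixed $s$. In particular $g$ stays bounded as $t\uparrow1$. Thus $\haf W>0$, and the approximations extend to $t=1$ by continuity. Choose $K=K(\gamma,\beta)\ge3$ and a polynomial $R$ of degree at most $K$ such that $g-R=O(n^{-\beta})$ on $[0,1]$.

\emph{Step 2: comparison with the Taylor polynomial.} We use the fact that the coefficients of a polynomial of bounded degree are at most a constant times its supremum on $[0,1]$. Put $h=n^{-\beta-K-1}$. By Step 1 there is a second polynomial $R^*$, of larger but still bounded degree, with $g-R^*=O(h^Kn^{-\beta})$ on $[0,1]$. All coefficients of $R^*-R$ are then $O(n^{-\beta})$. As $R^{(K+1)}=0$, it follows that $(g-R^*)^{(K+1)}=O(n^{K+1})$.

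On $[0,h]$, the Taylor polynomial of degree $K$ of $g-R^*$ at zero is therefore
\[
O\bigl(h^Kn^{-\beta}+(nh)^{K+1}\bigr)=O(h^Kn^{-\beta}).
\]
After rescaling $[0,h]$ to $[0,1]$, we see that its coefficients are $O(n^{-\beta})$. So the Taylor coefficients of $g$, $R^*$ and $R$ up to order $K$ agree within $O(n^{-\beta})$, and
\[
g(1)=\sum_{k\le K}\frac{g^{(k)}(0)}{k!}+O(n^{-\beta}).
\]

\emph{Step 3: the Taylor coefficients.} By \eqref{e:hoeff} and the definition of the $\ell_j$, modulo $t^{K+1}$,
\[
e^{g(t)}=\sum_{r\ge0}\frac1{r!}\sum_{j_1,\dots,j_r}a_{j_1+\dots+j_r}\prod_{i=1}^r\ell_{j_i}t^{j_i}.
\]
By the moment--cumulant formula, taking the logarithm removes the term $r=0$ and replaces $a_{j_1+\dots+j_r}$ by $\kappa(j_1,\dots,j_r)$. Since $\ell_1=0$, the sum in Step 2 equals $\Phi_K(\ell_2,\dots,\ell_K)$.

\emph{Step 4: proof of \eqref{e:kappa}.} Clearly $\kappa(j)=a_j=1+O(1/n)$. For $r\ge2$ we use a standard factorization argument (compare \cite{Fer}). We have
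\[
\log a_k=\sum_{m\ge1}\frac1m\Bigl(\frac2{n-1}\Bigr)^m\sum_{i=0}^{k-1}i^m,
\]
and the inner sum is a polynomial in $k$ of degree $m+1$. For $|S|\ge2$, put $b_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\log a_{j(S')}$. This is a finite difference of order $|S|$, so it removes the terms with $m+1<|S|$. Hence $b_S=O(n^{1-|S|})$. By M\"obius inversion,
\[
a_{j(S)}=\prod_{i\in S}a_{j_i}\prod_{S'\subseteq S,\ |S'|\ge2}\bigl(1+(e^{b_{S'}}-1)\bigr).
\]
Expanding gives a sum over hypergraphs on $S$ whose terms factor over connected components. Thus $\kappa(j_1,\dots,j_r)$ is the corresponding sum over connected hypergraphs on $[r]$. The hyperedges of such a hypergraph satisfy $\sum(|S'|-1)\ge r-1$, and \eqref{e:kappa} follows.
\end{proof}

\subsection{A spectral estimate}

From now on, $B$ is the random kernel \eqref{e:chi}. We need only a weak bound on $\|B\|$, but it must remain valid when graphs are weighted by $Y^2$. The proof is a crude form of the Kahn--Szemer\'edi argument \cite{FKS}, combined with the orientation bound of Hayes \cite{Hay}.

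\begin{lemma}\label{l:spec}
Fix $\gamma\in(0,1)$ and let $d\ge n^\gamma$. For a suitable absolute constant $C$, let $\mathcal G=\{\|B\|\le Cd^{-1/6}\}$. Then $\P(\mathcal G^c)$ and $\E[Y^2\mathbf 1_{\mathcal G^c}]/(1+\E Y^2)$ are negligible.
\end{lemma}

\begin{proof}
Put $\rho=d^{1/3}$ and $b=300d/\rho$. Call a vector \emph{flat} if its Euclidean norm is at most one and its entries are at most $\rho/\sqrt n$ in absolute value. Let $\mathcal A_1$ be the event that $|\xi^\top(dB)\zeta|>d^{5/6}$ for some flat $\xi,\zeta$. Let $\mathcal A_2$ be the event that some set $S$ with $|S|\le n/\rho$ spans more than $b|S|$ edges.

\emph{The event $\mathcal A_1$.} We first check that the binomial graph $G(n,p)$ is $d$-regular with probability at least $n^{-n-2}$. Its most likely number of edges is $nd/2$, and there are at most $n^n$ degree sequences. It thus suffices to show that, among sequences with sum $nd$, the constant one has the most realizations.

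Suppose that $d_u\ge d_v+2$. Fix the set $S$ of other vertices adjacent to exactly one of $u,v$, and fix all edges except those between $S$ and $\{u,v\}$. The number of completions is $\binom{|S|}j$ for some $j\ge|S|/2+1$. Moving one unit of degree from $u$ to $v$ replaces it by $\binom{|S|}{j-1}$, which is no smaller. Repeating this step leads to the constant sequence, as required.

In $G(n,p)$, for given flat vectors, $\xi^\top(A-p(J-I))\zeta$ is a sum of independent centered terms bounded by $2\rho^2/n$, with total variance at most $2p$. By Bernstein's inequality, it exceeds $d^{5/6}/2$ in absolute value with probability at most $2\exp(-cnd^{1/6})$. Rounding all coordinates towards zero to multiples of $n^{-2}$ changes the form by at most one and leaves at most $n^{6n}$ pairs of vectors. Since $d^{1/6}/\log n\to\infty$, conditioning on regularity gives $\P(\mathcal A_1)\le n^{-2n}$. As $Y^2\le n^n$, we also get $\E[Y^2\mathbf 1_{\mathcal A_1}]\le n^{-n}$.

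\emph{The event $\mathcal A_2$.} Let $H$ be a graph of maximum degree at most two with $\P(H\subseteq G)>0$. A set of size $s\le n/\rho$ that spans more than $bs$ edges spans at least $m=\lceil bs/2\rceil$ edges outside $H$. Here $|H|+m=o(dn)$. By Lemma \ref{l:sw}, for a given set this has conditional probability at most
\[
\binom{\binom s2}{m}(20p)^m\le\Bigl(\frac{20\,e\,ps}b\Bigr)^m\le e^{-m}
\]
given $H\subseteq G$. Hence $\P(\mathcal A_2\mid H\subseteq G)\le\eta:=\sum_{s\ge1}n^se^{-bs/2}$, and $\eta$ is negligible. Taking $H=\emptyset$ bounds $\P(\mathcal A_2)$. Taking $H=M\cup M'$ and summing over pairs of perfect matchings gives $\E[Y^2\mathbf 1_{\mathcal A_2}]\le\eta\,\E Y^2$.

\emph{Conclusion.} Suppose that neither event occurs. For $|S|\le n/\rho^2$, let $G_S$ consist of the edges of $G$ that meet $S$. Every set $S'$ spans at most $b|S'|$ edges of $G_S$: for $|S'|>n/\rho$ this holds because $G_S$ has at most $dn/\rho^2$ edges. By repeatedly deleting a vertex of minimum degree, we can orient $G_S$ with out-degrees at most $2b$. The in-degrees are at most $d$, so the Schur test bounds the norm of its adjacency matrix by $2\sqrt{2bd}$.

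Thus, if $\xi,\zeta$ have norm at most one and $\xi$ is supported on $S$, then
\[
|\xi^\top(dB)\zeta|\le2\sqrt{2bd}+p\sqrt{n|S|}+p\lesssim d^{5/6}.
\]
Every unit vector splits into a flat part and a part supported on at most $n/\rho^2$ coordinates. Therefore $\|dB\|\lesssim d^{5/6}$.
\end{proof}

\subsection{A product formula under the regular law}

In this subsection $1\le d\le n-2$ is arbitrary. For a multigraph $\Gamma$ on $[n]$, write $\chi_\Gamma=\prod_{e\in\Gamma}\chi_e$, with multiplicities. For a simple graph $F$, set
\[
\mu(F)=n^{|F|/2}\,\E\chi_F.
\]
This depends only on the isomorphism type of $F$. For independent edges it would vanish whenever $F\ne\emptyset$, so the next result is our substitute for degeneracy. Related bounds were obtained by enumeration methods, in restricted ranges of $d$, in \cite{Sar,SS}. Switchings are used as a form of integration by parts in \cite{BHKY}.

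\begin{proposition}\label{p:four}
For every fixed simple graph $F$, one has $\mu(F)=O(1)$. If some component of $F$ is a triangle, then $\mu(F)=O(\nu^{-1/2})$.
\end{proposition}

\begin{proof}
Complementation changes the sign of every $\chi_e$, so we may assume that $p\le1/2$. Put $\alpha=\sqrt{q/p}$, $\theta=\alpha-1/\alpha$ and $\tau=\theta/\sqrt n$. Then
\begin{equation}\label{e:square}
\chi_e^2=1+\theta\chi_e,\qquad|\tau|\le\nu^{-1/2}\lesssim1.
\end{equation}
Let $\mu_k^*=\max_{|F|\le k}|\mu(F)|$ and $\mu_{-1}^*=0$.

\emph{Step 1: leaves.} Let $F$ have $k$ edges and a leaf $z$ with neighbour $u$. Put $F^-=F-uz$ and $S=V(F)\setminus\{z\}$. We have $\sum_{w\ne u}\chi_{uw}=0$, and $\E[\chi_{F^-}\chi_{uw}]=\E\chi_F$ for every $w\notin S$. Together with \eqref{e:square}, this gives
\begin{equation}\label{e:leaf}
\Bigl(1-\frac{|S|}n\Bigr)\mu(F)=-\sum_{w:\,uw\in F^-}\bigl(\mu(F^--uw)+\tau\mu(F^-)\bigr)-\frac1n\sum_{\substack{w\in S\setminus\{u\}\\ uw\notin F^-}}\mu(F^-+uw).
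\end{equation}
In particular,
\begin{equation}\label{e:leaf2}
|\mu(F)|\lesssim\mu^*_{k-2}+|\mu(F^-)|+\mu_k^*/n,
\end{equation}
and only the last term is needed if $uz$ is an isolated edge.

\emph{Step 2: a switching identity.} Let $F$ have $k\ge1$ edges. Choose $ab\in F$ and two new vertices $x,y$. Put $e_1=ab$, $e_2=by$, $e_3=yx$, $e_4=xa$ and $F_0=F-ab$. Let $F_{13}=F_0+e_1+e_3$, and similarly for other sets of indices. Exchanging $\{e_1,e_3\}$ with $\{e_2,e_4\}$ preserves all degrees, so
\[
\E\bigl[\chi_{F_0}\bigl(A_{e_1}A_{e_3}(1-A_{e_2})(1-A_{e_4})-A_{e_2}A_{e_4}(1-A_{e_1})(1-A_{e_3})\bigr)\bigr]=0.
\]
Substitute $A_e=p(1+\alpha\chi_e)$ and $1-A_e=q(1-\chi_e/\alpha)$, and divide by $p^2q^2(\alpha+1/\alpha)$. The result is
\begin{equation}\label{e:switch}
\begin{split}
\mu(F)={}&\mu(F_2)+\mu(F_4)-\mu(F_3)+\tau\bigl(\mu(F_{24})-\mu(F_{13})\bigr)\\
&+\frac1n\bigl(\mu(F_{123})+\mu(F_{134})-\mu(F_{124})-\mu(F_{234})\bigr).
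\end{split}
\end{equation}
Every graph on the right except $F_{234}$ has $x$ or $y$ as a leaf, and $e_3$ is isolated in $F_3$ and $F_{13}$. Apply \eqref{e:leaf2} to these graphs, twice in the case of $F_{24}$. We obtain
\begin{equation}\label{e:sub}
\mu(F)=-\frac1n\,\mu(F_{234})+O\bigl(\mu^*_{k-1}+n^{-1}\mu^*_{k+1}+n^{-2}\mu^*_{k+2}\bigr).
\end{equation}
Note that $F_{234}$ is $F$ with $ab$ replaced by a path of length three.

\emph{Step 3: long paths.} Let $F^{(L)}$ be $F$ with $ab$ replaced by a path with $2L$ new internal vertices. Let $\chi$ be the matrix $\eps^{-1}\sqrt{n-1}\,B$, so that $\|\chi\|\lesssim\sqrt{nd}\,\|B\|$. Use $\|B\|\le2$, and also Lemma \ref{l:spec} when $d\ge\sqrt n$. This gives $\E\|\chi\|^r\lesssim n^{5r/6}$ for each fixed $r$.

Take disjoint sets $V_1,\dots,V_{2L}$ outside $V(F)$, each of size at least $n/(4L)$, and let $Q_i$ be the coordinate projection on $V_i$. Averaging the $i$th internal vertex over $V_i$ gives
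\[
\E\chi_{F^{(L)}}=\frac{\E\bigl[\chi_{F_0}\,(\chi Q_1\chi\cdots Q_{2L}\chi)_{ab}\bigr]}{|V_1|\cdots|V_{2L}|}.
\]
Since $|\chi_e|\le\sqrt n$, the choice $L=3(k+1)$ yields
\begin{equation}\label{e:long}
n^{-L}|\mu(F^{(L)})|=n^{k/2}\,|\E\chi_{F^{(L)}}|\lesssim n^{k+1-L/3}=1.
\end{equation}

\emph{Step 4: bootstrapping.} We show by induction on $s\ge0$ that
\begin{equation}\label{e:boot}
\mu_k^*\lesssim1+n^{(k-s)/2}\qquad\text{for every fixed }k.
\end{equation}
We have $|\chi_e|\le(A_e+p)/\sqrt{pq}$, so Lemma \ref{l:sw} gives $\E|\chi_F|\lesssim1$. This is the case $s=0$. Assume \eqref{e:boot} for $s$, and apply \eqref{e:sub} successively to $F,F^{(1)},\dots,F^{(L-1)}$. With \eqref{e:long}, we get
\[
|\mu(F)|\lesssim1+\sum_{j<L}n^{-j}\bigl(1+n^{(k+2j-s-1)/2}\bigr)\lesssim1+n^{(k-s-1)/2}.
\]
This is \eqref{e:boot} for $s+1$. Taking $s=k$ proves the first assertion.

Finally, let $abc$ be a triangle component of $F$. By the first assertion, \eqref{e:switch} and \eqref{e:leaf},
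\[
\mu(F)=-\mu(F_0-bc)-\mu(F_0-ac)+O(\nu^{-1/2}).
\]
Both graphs on the right have an isolated edge, so their contributions are $O(1/n)$ by Step 1.
\end{proof}

A {\bf core} is a connected multigraph in which every vertex has at least two distinct neighbours. The only core with at most three edges is the triangle. A {\bf gluing} of $r$ copies of $H$ is a partition of the vertices of their disjoint union in which no block contains two vertices of the same copy. We identify a gluing with its quotient multigraph. Sorting $r$-tuples of injective maps by their coincidences gives the product formula
\begin{equation}\label{e:prod}
\inj(H,B)^r=\sum_{\text{gluings }\Gamma}\inj(\Gamma,B).
\end{equation}
The proof of the next result shows which gluings survive in expectation. In the dense range, the corresponding computation is in \cite{SS}.

\begin{proposition}[\bf Moments of contractions]\label{p:mom}
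\leavevmode
\begin{enumerate}
\item[(i)] For every fixed core $H$ and fixed $r$, one has $\|\inj(H,B)\|_r\lesssim\eps^{|H|}$.
\item[(ii)] If $\nu\to\infty$, then all moments of $\eps^{-3}\tr B^3$ converge to those of $N(0,6)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha$ and $\tau$ be as in the previous proof, and put $u_m=p\alpha^m+q(-1/\alpha)^m$. Since $\chi_e$ takes only two values, $\chi_e^m=u_m+u_{m+1}\chi_e$. Also $|u_m|\le(pq)^{1-m/2}$ for $m\ge2$.

Let $\Gamma$ be a fixed multigraph with edge multiplicities $r_e$. Expand its multiple edges in this way and apply Proposition \ref{p:four}. Each choice of the second summand costs a further factor $(npq)^{-1/2}\lesssim1$, so
\[
|\E\chi_\Gamma|\lesssim\prod_{e:\,r_e=1}n^{-1/2}\prod_{e:\,r_e\ge2}(pq)^{1-r_e/2}.
\]
By \eqref{e:chi}, this implies
\begin{equation}\label{e:glue}
|\E\inj(\Gamma,B)|\lesssim\eps^{|\Gamma|}\,n^{v(\Gamma)-e(\Gamma)}\prod_{e:\,r_e\ge3}\nu^{1-r_e/2}.
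\end{equation}
In a gluing of cores every vertex has at least two distinct neighbours, so $v(\Gamma)\le e(\Gamma)$. Part (i) now follows from \eqref{e:prod} with $r$ even.

For (ii), let $H$ be the triangle, so that $\inj(H,B)=\tr B^3$. By \eqref{e:glue}, a gluing contributes $o(\eps^{3r})$ unless $v(\Gamma)=e(\Gamma)$ and all $r_e\le2$. In that case every vertex has exactly two neighbours. Hence $\Gamma$ consists of vertex-disjoint triangles, each used once or twice.

Let $F$ be the union of the triangles used once. Expanding the double edges by \eqref{e:square} gives $\E\chi_\Gamma=n^{-|F|/2}(\mu(F)+O(|\tau|))$, and so
\[
\eps^{-3r}\,\E\inj(\Gamma,B)=\mu(F)+o(1).
\]
By Proposition \ref{p:four}, this tends to $0$ if $F\ne\emptyset$, and to $1$ if $F=\emptyset$. The number of gluings with $F=\emptyset$ is $(r-1)!!\,6^{r/2}$ for even $r$, and zero for odd $r$.
\end{proof}

\subsection{Reduction to cores and exponential integrability}

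\begin{lemma}\label{l:core}
For every fixed connected multigraph $H$ there are deterministic numbers $c_0$ and $c_{H'}$, depending on $n$ and $d$, such that
\[
\hom(H,B)=c_0+\sum_{\text{cores }H',\ |H'|\le|H|}c_{H'}\inj(H',B).
\]
Here $c_{H'}=O(1)$, and $c_{H'}=O(1/d)$ if $|H'|<|H|$.
\end{lemma}

\begin{proof}
We use induction on $v(H)$. For a single vertex the contraction equals $n$. Suppose that some vertex $z$ has exactly one neighbour, to which it is joined by $m$ edges. By regularity, $\sigma_m=\sum_vB_{uv}^m$ depends neither on $u$ nor on $G$. Moreover $\sigma_1=0$, and $|\sigma_m|\le2/d$ for $m\ge2$. We conclude from $\hom(H,B)=\sigma_m\hom(H-z,B)$.

Otherwise $H$ is a core. By \eqref{e:mob}, $\hom(H,B)-\inj(H,B)$ is then a fixed linear combination of contractions along connected multigraphs with $|H|$ edges and fewer vertices, and the induction hypothesis applies.
\end{proof}

The next proof uses the familiar device of counting disjoint copies (see \cite{JR}). We write $|B|$ for the entrywise absolute value of $B$.

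\begin{lemma}\label{l:exp}
Fix a core $H$ and $s>0$, and put $X=\inj(H,|B|)$. If $d\to\infty$, then $\E e^{sX}=O(1)$.
\end{lemma}

\begin{proof}
Let $X_r$ be the part of the expansion of $X^r$ in which the $r$ maps have disjoint images. By \eqref{e:root}, the maps whose image meets a given set of $v(H)$ vertices have total weight at most $C_1/d$, where $C_1$ depends only on $H$. Choosing the maps one at a time gives $X_r\ge(X-rC_1/d)_+^r$.

On the other hand, $|B_e|^m\le A_e/d+1/(n-1)$ for every $m\ge1$. A vertex-disjoint union of copies of $H$ in $[n]$ has $O(n)$ edges, so Lemma \ref{l:sw} applies to it for every $r$. Since $e(H)\ge v(H)$,
\[
\E X_r\le n^{rv(H)}\Bigl(\frac{21}{n-1}\Bigr)^{re(H)}\le C_2^r,
\]
where $C_2$ depends only on $H$. For $x\ge\max(2eC_2,4C_1)$, take $r=\lfloor xd/(2C_1)\rfloor$. Markov's inequality gives
\[
\P(X\ge x)\le(2C_2/x)^r\le e^{-xd/(4C_1)},
\]
and the claim follows.
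\end{proof}

\subsection{Proofs of Theorem \ref{t:lin} and Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:lin}]
On the event $\mathcal G$ of Lemma \ref{l:spec} we have $\|B\|\le n^{-\gamma/7}$. Let $K=K(\gamma/7,4)$ be given by Theorem \ref{t:haf}, and write $\ell=(\ell_2,\dots,\ell_K)$.

By Lemmas \ref{l:ell} and \ref{l:core}, there is a deterministic vector $\ell^\circ$ such that
\[
\ell_2-\ell_2^\circ=0,\qquad\ell_3-\ell_3^\circ=-\tfrac16\tr B^3,
\]
and such that, for $j\ge4$, the difference $\ell_j-\ell_j^\circ$ is a linear combination of the variables $\inj(H,B)$ over cores with $|H|\le j$. The coefficients are bounded, and that of the triangle is $O(1/d)$. Proposition \ref{p:mom}(i) and \eqref{e:par} give $\|\ell_j-\ell_j^\circ\|_r\lesssim\eps^4$ for $j\ge4$ and fixed $r$.

By Lemma \ref{l:ell} and \eqref{e:root}, all coordinates of $\ell$ and $\ell^\circ$ are $O(n/d)$, for every $d$-regular graph. By \eqref{e:kappa}, each partial derivative of $\Phi_K$ is therefore $1+O(1/d)$ on the segment between these two points. Hence
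\[
D:=\Phi_K(\ell)-\Phi_K(\ell^\circ)=\sum_{j=3}^K\bigl(1+O(1/d)\bigr)(\ell_j-\ell_j^\circ).
\]
It follows that
\[
\|D+\tfrac16\tr B^3\|_2\lesssim\eps^4,\qquad\|D\|_8\lesssim\eps^3,\qquad\|e^{|D|}\|_4\lesssim1,
\]
where the last bound uses Lemma \ref{l:exp} and H\"older's inequality. Since $|e^D-1-D|\le D^2e^{|D|}$, we obtain
\begin{equation}\label{e:eD}
\|e^D-1+\tfrac16\tr B^3\|_2\lesssim\eps^4.
\end{equation}

Put $y=d^{n/2}\,(\haf W_0)\,e^{\Phi_K(\ell^\circ)}$. On $\mathcal G$, Theorem \ref{t:haf} gives $Y\ge1$ and $Y/y=e^D(1+O(n^{-4}))$. In particular $\E Y^2\ge1/2$, so Lemma \ref{l:spec} shows that $\E[Y^2\mathbf 1_{\mathcal G^c}]/\E Y^2$ is negligible. Consequently
\[
\E Y^2\le2\,\E[Y^2\mathbf 1_{\mathcal G}]\lesssim y^2,
\]
and $\|(Y/y)\mathbf 1_{\mathcal G^c}\|_2$ is negligible. So is $\|e^D\mathbf 1_{\mathcal G^c}\|_2$, by the Cauchy--Schwarz inequality. Thus $\|Y/y-e^D\|_2\lesssim n^{-4}\le\eps^4$, and \eqref{e:eD} becomes
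\[
\|Y/y-1+\tfrac16\tr B^3\|_2\lesssim\eps^4.
\]
Taking expectations gives $\E Y/y=1+O(\eps^3)$. Centering and using \eqref{e:tri}, we get
\[
\Bigl\|\frac{Y-\E Y}y+\frac{T-\E T}{d^3}\Bigr\|_2\lesssim\eps^4.
\]
Both terms have norm $O(\eps^3)$, so replacing $y$ by $\E Y$ costs $O(\eps^6)$. This proves \eqref{e:lin}.

If also $n-d\to\infty$, then $\nu\to\infty$. By Proposition \ref{p:mom}(ii) and \eqref{e:tri}, the variable $(T-\E T)/(d\eps)^3$ converges to $N(0,1/6)$ in distribution and with all moments. Since $\eps\to0$, the remaining assertions follow on dividing \eqref{e:lin} by $\eps^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Every subsequence has a further subsequence along which either $d\le n^{1/8}$ or $d\ge n^{1/8}$. Theorem \ref{t:gao} gives \eqref{e:clt} in the first case, and Theorem \ref{t:lin} gives it in the second.
\end{proof}

\end{document}
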